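# SHARP MINIMAX DECONVOLUTION WITH UNKNOWN ERROR DISTRIBUTION

Claude

*Autonomous unpublished manuscript*

A density $f_X$ is to be estimated from $n$ observations with density $f_X\star f_\epsilon$ and $m$ observations with the unknown density $f_\epsilon$. Under a general source condition and a mild regularity assumption, we determine the order of the minimax Sobolev risk for all $n$ and $m$. We obtain its exact constant when $f_\epsilon$ is known or the contribution of the error sample is negligible. This covers supersmooth errors with equally smooth or smoother targets, and it disproves a conjecture of Johannes (2009). For ordinary smooth errors, a fully data-driven estimator attains the exact constant and loses no logarithm in either sample size. We also identify the exact local constant when the error sample dominates the risk.

## 1. Introduction

Suppose that $Y=X+\epsilon$, where $X$ and $\epsilon$ are independent and have densities $f_X$ and $f_\epsilon$. We observe two independent i.i.d. samples $Y_1,\dots,Y_n$ and $\epsilon_1,\dots,\epsilon_m$, and wish to recover $f_X$ in the norm of the Sobolev space $H_s$, $s\ge0$. For known $f_\epsilon$, the classical rates are in Fan [11]. The model with an error sample was studied by Diggle and Hall [8] and Neumann [20].

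Johannes [15] links $f_X$ to $f_\epsilon$ by a source condition with a concave index function $\kappa$. His Theorem 4.10 bounds the risk of a spectral cut-off estimator by
$$C\{\omega(\mathcal E_n)+\kappa(1/m)\},\tag{1.1}$$
where $\mathcal E_n$ is the mean integrated squared error (MISE) of a pilot estimator of $f_Y$ and $\omega$ is the inverse of $x\mapsto x\kappa^{-1}(x)$. He conjectures (Remark 3.4) that the first term is of optimal order whenever the pilot is.

Later work concentrates on adaptation up to constants. Comte and Lacour [7] treat large error samples, and Kappus and Mabon [17] allow any $m$ at the price of logarithmic factors. Johannes and Schwarz [16] obtain adaptive minimax rates on the circle. See [2] for multiplicative errors and [5] for a Gaussian sequence model with a noisy operator.

Exact constants are known in particular cases. Efromovich [9] treats circular Sobolev densities with supersmooth errors. With known errors, Butucea [3] treats supersmooth targets and ordinary smooth errors, and Butucea and Tsybakov [4] treat supersmooth targets that are less smooth than the error. For the remaining supersmooth cases, Lacour [19] computes upper rates and records a matching lower bound only when both exponents equal one. Kim and Sen [18] give a lower bound in a related Gaussian mixture model.

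In this paper, (1.1) is replaced by two explicit quantities $P_n$ and $M_m$, defined in (2.2) and (2.4). Under the regularity condition (R) below, we prove the following.

* For known $f_\epsilon$, the minimax risk is $(1+o(1))P_n$. It can be of smaller order than $\omega(\mathcal E_n)$ for every pilot.
* For unknown $f_\epsilon$, the minimax risk over the classes of [15] is of order $P_n+M_m$ for all $n,m$. It is $(1+o(1))P_n$ when $M_m=o(P_n)$.
* For ordinary smooth errors and monotone smoothness weights, one data-driven estimator has risk at most $(1+\eta)P_n+C_\eta M_m$ for every $\eta>0$, all large $n$ and all $m$.

Finally, when the second term of (1.1) dominates, $s=0$ and $\kappa$ is regularly varying with index in $(0,1)$, we find the best local constant in front of $\kappa(1/m)$. We know of no earlier exact constant in this regime.

Several ideas are borrowed. The linear filter is Pinsker's [21]. Perturbing a widely spread density to obtain sharp lower bounds goes back to Golubev [14]. The truncated inverse is Neumann's [20]. Blockwise shrinkage with weakly geometric blocks is used in [6, 10, 22]. The main new step is a band-limited prior whose frequency resolution is almost as fine as the risk itself, so that even a supersmooth characteristic function is locally constant.

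Section 2 defines the classes and the estimators. Sections 3 and 4 treat known and unknown error densities, respectively. The proofs are collected in the Appendix.

## 2. Methodology

*2.1. Background.* Write $\varphi_g(t)=\int e^{itx}g(x)\,dx$, and $\varphi_X,\varphi_Y,\varphi_\epsilon$ for the three characteristic functions. The empirical versions of the last two are $\widehat\varphi_Y$ and $\widehat\varphi_\epsilon$. Put
$$w(t)=(1+t^2)^s,\qquad d\nu=w\,dt/(2\pi),\qquad \|g\|_s^2=\int|\varphi_g|^2d\nu,$$
and let $\|\cdot\|$ be the $L^2$ norm.

Let $k$ be even, continuous and positive, with $k(t)\to0$ as $t\to\infty$. For $\rho>0$ define
$$\mathcal S=\Big\{g\text{ a density}:\int|\varphi_g|^2k^{-1}d\nu\le\rho^2\Big\}.\tag{2.1}$$
Fix a density $f$ such that $\varphi_f$ has no zeros. An index function is a continuous, strictly increasing $\kappa$ with $\kappa(0)=0$. The general source condition of [15] is the choice $k=\kappa(|\varphi_f|^2/w)$, after a factor $2\pi$ is absorbed into $\kappa$. The choice $k=(1+t^2)^{-(p-s)}$ gives a ball in $H_p$.

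The lower bounds over $\mathcal S$ use the following condition.

**(R)** The functions $k$ and $\varphi_f$ are continuously differentiable on some $[t_0,\infty)$, $t_0>0$, and for some $\alpha\in(0,1)$,
$$k(t)=O(t^{-\alpha}),\qquad \frac{|k'(t)|}{k(t)}+\frac{|\varphi_f'(t)|}{|\varphi_f(t)|}=O\big(k(t)^{\alpha-1}\big)\qquad(t\to\infty).$$

For Laplace, gamma, logistic and Cauchy errors, (R) holds for every Sobolev ball with $p>s$. For normal errors it holds when $p>s+1/2$. For all these errors it holds when $k(t)=\exp(-c|t|^r)$ with $c,r>0$.

*2.2. Estimation with a known error density.* Let $b:\mathbb R\to(0,1]$ be even and continuous, and let $h_\mu=(1-\mu/\sqrt k)_+$. For real $n>0$ define
$$P_n(b)=\min_{\mu>0}\Big\{\rho^2\mu^2+\frac1n\int h_\mu^2\,b^{-2}d\nu\Big\}.\tag{2.2}$$
The expression in braces is convex and differentiable, and it tends to infinity at both ends. Its minimizer $\mu_n$ therefore satisfies
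$$\rho^2\mu_n^2=\frac1n\int h_{\mu_n}(1-h_{\mu_n})b^{-2}d\nu,\qquad P_n=\frac1n\int h_{\mu_n}b^{-2}d\nu.\tag{2.3}$$
Clearly $P_n\to0$. Hence $\mu_n\to0$ and $nP_n\to\infty$.

When $f_\epsilon=f$ is known, we take $b=|\varphi_f|$ and let $\widetilde f_X$ have Fourier transform $h_{\mu_n}\widehat\varphi_Y/\varphi_f$.

*2.3. Estimation from an error sample.* Let $\widehat Q=1/\widehat\varphi_\epsilon$ where $|\widehat\varphi_\epsilon|^2\ge1/m$, and $\widehat Q=1$ elsewhere. Thus $1\le|\widehat Q|\le\sqrt m$. Put
$$\Delta_m=1\wedge(mb^2)^{-1},\qquad M_m(b)=\rho^2\sup_t k(t)\Delta_m(t).\tag{2.4}$$
The estimator $\widehat f_X$ has Fourier transform $h_\mu\widehat Q\widehat\varphi_Y$, where
$$\rho^2\mu^2=\rho^2\mu_n^2+P_n^{2/3}M_m^{1/3}.$$

*2.4. A data-driven filter.* Define $0=\tau_0<\tau_1<\cdots$ by
$$\int_{I_j}|\widehat Q|^2d\nu=e^{\sqrt j},\qquad I_j=\{\tau_{j-1}\le|t|<\tau_j\}.$$
The blocks are the nonempty sets $B=I_j\cap\{2^l-1\le|t|<2^{l+1}-1\}$ with $j\ge1$, $l\ge0$. For such a block put
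$$z_B=\int_B|\widehat Q|^2d\nu,\qquad \zeta_B=\Big(\int_Bw|\widehat Q|^4d\nu\Big)^{1/2},\qquad x_B=2\sqrt j+l,\qquad d_B=1\wedge\frac{x_B\zeta_B}{z_B},$$
$$r_B=\Big(2x_Bd_B+\frac{8x_B}{\sqrt n}\Big)^{1/2}+\frac{x_B}{\sqrt n},\qquad \Lambda_B=(1+r_B)^2\frac{z_B}n.$$
On $B$, the Fourier transform of the estimator $f_X^*$ is
$$\Big(1-\frac{\Lambda_B}{\int_B|\widehat Q\widehat\varphi_Y|^2d\nu}\Big)_+\widehat Q\widehat\varphi_Y.$$
This vanishes when $x_B\ge n$, so only finitely many blocks contribute. The estimator depends only on the data and on $s$.

## 3. Theoretical properties when the error density is known

Let $R_n(f)=\inf_{\widehat g}\sup_{f_X\in\mathcal S}\mathbb E\|\widehat g-f_X\|_s^2$, where $f_\epsilon=f$ and the infimum is over all estimators. We write $\sim$ when a ratio tends to one, and $\asymp$ for equality of order.

**THEOREM 3.1.** *The maximal risk of $\widetilde f_X$ over $\mathcal S$ is at most $P_n(|\varphi_f|)$ for every $n$. Under (R),*
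$$R_n(f)\sim P_n(|\varphi_f|)\qquad(n\to\infty).$$

**COROLLARY 3.2.** *Let $a,\lambda>0$.*

(i) *Let $k=(1+t^2)^{-q}$ with $q=p-s>0$. Suppose that $|\varphi_f(t)|^2\sim\lambda t^{-2a}$ and that $\varphi_f'/\varphi_f$ is continuous and bounded for large $t$. With $D=2(a+s)+1$,*
$$R_n(f)\sim\frac1D\{(D+2q)\rho^2\}^{D/(D+2q)}\Big\{\frac{q}{\pi\lambda(D+q)n}\Big\}^{2q/(D+2q)}.$$

(ii) *Let $s=0$, $\varphi_f(t)=\exp(-\lambda|t|^a/2)$ with $a\le2$, and $k(t)=\exp(-\beta\lambda|t|^r)$ with $\beta,r>0$. If $T_n>0$ solves $\lambda(T^a+\beta T^r)=\log n$, then*
$$R_n(f)\sim\begin{cases}\rho^2\exp(-\beta\lambda T_n^r),&r<a,\\[4pt] (1+\beta)\rho^{2/(1+\beta)}\Big\{\dfrac{\beta\,T_n^{1-a}}{\pi a\lambda(1+\beta)(2+\beta)\,n}\Big\}^{\beta/(1+\beta)},&r=a,\\[10pt] \dfrac{T_n^{1-a}\exp(\lambda T_n^a)}{\pi a\lambda\,n},&r>a.\end{cases}$$

REMARK 3.1. The case $r<a$ is due to [4]. For $r\ge a$, the orders are the upper rates of [19]. The corollary shows that they are minimax and supplies the constants.

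**COROLLARY 3.3.** *Let $f$ be standard normal, $s=0$, and $k=\kappa(|\varphi_f|^2)$ with $\kappa(x)=x^\beta$, $0<\beta\le1$. If $\mathcal E_n$ is the maximal MISE over $f_X\in\mathcal S$ of any estimator of $f_Y$, then*
$$\omega(\mathcal E_n)\ge c(\log n)^{\beta/(2+2\beta)}R_n(f).$$
*Thus the conjecture in Remark 3.4 of [15] is false.*

## 4. Theoretical properties when the error density is unknown

The first bound needs no regularity and has leading constant one.

**THEOREM 4.1.** *There is a universal constant $C$ such that, for all $n,m\ge1$, all $f_X\in\mathcal S$ and all $f_\epsilon$ with $|\varphi_\epsilon|\ge b$,*
$$\mathbb E\|\widehat f_X-f_X\|_s^2\le P_n+C\{P_n^{2/3}M_m^{1/3}+M_m\}.$$

For $0<\gamma<1$, let $\mathcal D_f^\gamma$ be the set of densities with $\gamma|\varphi_f|^2\le|\varphi_\epsilon|^2\le\gamma^{-1}|\varphi_f|^2$, as in [15]. Let $R_{n,m}$ be the minimax $H_s$-risk over $\mathcal S\times\mathcal D_f^\gamma$.

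**THEOREM 4.2.** *Assume (R), and take $b=\sqrt\gamma|\varphi_f|$. There are $c,C>0$ such that*
$$c(P_n+M_m)\le R_{n,m}\le C(P_n+M_m)\qquad\text{for all }n,m\ge1.$$
*If $n\to\infty$ and $M_m=o(P_n)$, then $R_{n,m}\sim P_n(b)=P_{\gamma n}(|\varphi_f|)$.*

**COROLLARY 4.3.** *The formulas of Corollary 3.2, with $n$ replaced by $\gamma n$, hold for $R_{n,m}$ in case* (i) *if $m/n^{2(q\vee a)/(2p+2a+1)}\to\infty$, and in case* (ii) *if $r\ge a$ and $m\ge n$.*

REMARK 4.1. In case (i) we have $M_m\asymp m^{-(1\wedge q/a)}$, the order found on the circle in [16]. The exponent in [15] is $1\wedge q/(a+s)$, which is smaller if $s>0$ and $q<a+s$. So the second term of (1.1) can also be improved, and the lower bounds in Propositions 4.3 and 4.11 of [15] fail in general for $s>0$. We do not use them.

We next dispense with any knowledge of $k$, $\rho$ and $b$.

**THEOREM 4.4.** *Let $k$ be nonincreasing on $[0,\infty)$. The following bounds hold for all $m\ge1$, uniformly over $f_X\in\mathcal S$ and $|\varphi_\epsilon|\ge b$. The constants and $n_0$ do not depend on $m$.*

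(i) *For $n\ge n_0$, we have $\mathbb E\|f_X^*-f_X\|_s^2\le C\{P_{n/\log n}+M_m\}$.*

(ii) *If $b^2\asymp(1+t^2)^{-a}$ for some $a>0$, then for every $\eta>0$ and $n\ge n_0(\eta)$,*
$$\mathbb E\|f_X^*-f_X\|_s^2\le(1+\eta)P_n+C_\eta M_m.$$

For ordinary smooth errors satisfying (R), the estimator $f_X^*$ is thus rate optimal whatever the relation between $n$ and $m$. It attains the exact constant when $M_m=o(P_n)$.

We turn to the opposite regime. Let $s=0$. As in (1.1), we impose the source condition relative to the true error density, and we localize that density around $f$. Let $\Theta_\eta$ be the set of pairs of densities $(f_X,f_\epsilon)$ with
$$\int|f_\epsilon-f|\le\eta,\qquad|\varphi_\epsilon|\le|\varphi_f|,\qquad\int\frac{|\varphi_X|^2}{\kappa(|\varphi_\epsilon|^2)}d\nu\le\rho^2,$$
where $0/0=0$. Let $R_{n,m}(\Theta_\eta)$ be the minimax MISE for $f_X$ over this set. Let $\mathcal E_n^*$ be the minimax MISE over $\Theta_2$ for estimating $f_Y$ from $Y_1,\dots,Y_n$. It tends to zero, because the Fourier tails of $f_Y$ are uniformly small in $L^2$.

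For a circular complex normal variable $\xi$ with $\mathbb E|\xi|^2=1$, define
$$c_\beta=\inf_{\psi}\ \sup_{z\in\mathbb C}\ |z|^{2\beta}\,\mathbb E|z\,\psi(z+\xi)-1|^2,$$
where the infimum is over measurable $\psi:\mathbb C\to\mathbb C$.

**THEOREM 4.5.** *Let the index function $\kappa$ be regularly varying at zero with index $\beta\in(0,1)$. Then $0<c_\beta<\infty$. If $n=n(m)$ satisfies $m\mathcal E_n^*=o(\kappa(1/m))$, then*
$$\lim_{\eta\to0}\ \limsup_{m\to\infty}\Big|\frac{R_{n,m}(\Theta_\eta)}{\rho^2\kappa(1/m)}-c_\beta\Big|=0.$$

Since $\omega^{-1}(\kappa(1/m))=\kappa(1/m)/m$, the condition on $n$ says that the second term of (1.1) dominates.

REMARK 4.2. Over $\mathcal S\times\mathcal D_f^\gamma$, we obtain only the order of the risk when $M_m$ is not negligible. Theorem 4.5 concerns the different class $\Theta_\eta$. We also do not decide whether the logarithm in Theorem 4.4(i) is necessary when both densities are supersmooth.

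## APPENDIX

Let $K$ be the average of the translates by $\pm\pi/2$ of the Fejér density $(1-\cos x)/(\pi x^2)$. Then
$$\varphi_K(t)=(1-|t|)_+\cos(\pi t/2)\ge0,\qquad K(x)\ge\frac1{\pi(|x|+\pi/2)^2},\qquad|K'|\le CK.$$
Write $K_h(x)=hK(hx)$. For $H,L\ge1$ put
$$G=\mathbb 1_{[-1/2,1/2]}\star K_H,\qquad g(x)=G(x/L)/L.\tag{A.1}$$
We have $c_H/(1+x^2)\le G\le1$, $|G'|\le CHG$, and $\|G\|\to1$ as $H\to\infty$. The function $\varphi_G$ is Lipschitz. It vanishes outside $(-H,H)$ and on $2\pi\mathbb Z\setminus\{0\}$.

**LEMMA A.1.** *Let $T>H/L$, and let $\varphi_f$ be continuously differentiable on $I=[T-H/L,T+H/L]$. If $e(x)$ is $\sqrt2\cos Tx$ or $\sqrt2\sin Tx$, then*
$$\int\frac{(f\star(ge))^2}{f\star g}\le\frac1{p_L}\Big(|\varphi_f(T)|+\frac{C_H}L\sup_I|\varphi_f'|\Big)^2,$$
*where $p_L=\int e^{-CH|x|/L}f(x)\,dx$ increases to one as $L\to\infty$.*

PROOF. The bound on $G'/G$ gives $f\star g\ge p_Lg$. Write $f\star(ge^{-iT\cdot})=\varphi_f(T)ge^{-iT\cdot}+R$, so that
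$$\varphi_R(t)=\{\varphi_f(t)-\varphi_f(T)\}\varphi_G(L(t-T)).$$
This function is Lipschitz and supported in $I$, and $|\varphi_R|+|\varphi_R'|/L\le C_HL^{-1}\sup_I|\varphi_f'|$. By Plancherel's identity,
$$\int|R|^2/g\le C_HL\int(1+x^2/L^2)|R|^2\le C_HL^{-2}\sup_I|\varphi_f'|^2.$$
Since $\varphi_g(2T)=0$, the real and imaginary parts of $\sqrt2\varphi_f(T)ge^{-iT\cdot}$ both have norm $|\varphi_f(T)|$ in $L^2(dx/g)$. The triangle inequality completes the proof. □

We use the van Trees inequality [13] in the following form. Suppose that the prior has a compactly supported Lipschitz density $\Pi$, that $c(\theta)$ is affine, and that one observation has Fisher information at most $\mathcal I_j$ for $\theta_j$. Then every estimator $\widehat c$ satisfies
$$\mathbb E(\widehat c-c(\theta))^2\ge\frac{(\partial_jc)^2}{n\mathcal I_j+\mathcal J_j},\qquad\mathcal J_j=4\int(\partial_j\sqrt\Pi)^2.\tag{A.2}$$
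The densities to which we apply it are affine in $\theta$ and have bounded ratios, so its regularity conditions hold.

**LEMMA A.2.** *Assume (R). For each $n$, let $\delta\in(0,1]$, finitely many intervals $J_i=[i\delta,(i+1)\delta]\subset[t_0,T]$ with $i\in\mathbb N$, and numbers $v_i>0$ be given. Put*
$$a_i=\sup_{J_i}\frac wk,\qquad w_i=\inf_{J_i}w,\qquad b_i=\sup_{J_i}|\varphi_f|+\delta\sup_{J_i}|\varphi_f'|.$$
*If $(\delta/\pi)\sum a_iv_i\le\rho^2$ and $(\sum v_i)\log(T/\delta)\to0$, then*
$$R_n(f)\ge(1-o(1))\frac\delta\pi\sum_i\frac{w_iv_i}{1+nb_i^2v_i}.$$

PROOF. Fix $\eta\in(0,1/4)$ and $H\in2\pi\mathbb N$. Let integers $N\to\infty$ so slowly that $N(\sum v_i)\log(NT/\delta)\to0$. Take $L=2\pi N/\delta$ in (A.1).

*The family.* For each $i$, consider the frequencies $t\in(2\pi/L)\mathbb Z$ with $[t-H/L,t+H/L]\subset J_i$. There are $N+1-H/\pi$ of them. Enumerate all the resulting functions $\sqrt2\cos tx$ and $\sqrt2\sin tx$ as $(e_j)$, and let $i(j)$ index the interval to which $e_j$ belongs.

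Because of the zeros of $\varphi_G$, the $e_j$ are centred and orthonormal in $L^2(g\,dx)$. As $g\le1/L$,
$$\Big\|g\sum_j\theta_je_j\Big\|^2\le L^{-1}\sum_j\theta_j^2.\tag{A.3}$$
Put $u_\theta=\sum\theta_je_j$ and $f_\theta=g(1+u_\theta)$. The spectrum of $ge_j$ lies in $\pm J_{i(j)}$, and that of $g$ lies in $[-\delta,\delta]$. Applying (A.3) to each interval gives
$$\int|\varphi_{f_\theta}|^2k^{-1}d\nu\le C/L+|\theta|_*^2,\qquad|\theta|_*^2:=L^{-1}\sum_ja_{i(j)}\theta_j^2.$$
So, for large $n$, we have $f_\theta\in\mathcal S$ whenever
$$\|u_\theta\|_\infty\le\eta,\qquad|\theta|_*^2\le(1-\eta)\rho^2.\tag{A.4}$$

*The prior.* Under $\Pi_0$, let the $\theta_j$ be independent centred normal variables with variances $\sigma_j^2=(1-3\eta)v_{i(j)}$. The hypothesis gives
$$\mathbb E|\theta|_*^2\le(1-3\eta)\rho^2,\qquad a_{i(j)}\sigma_j^2/L\le\rho^2/(2N).$$
Hence $\operatorname{Var}|\theta|_*^2\le\rho^4/N$.

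The function $u_\theta$ is a trigonometric polynomial of period $L$ and degree at most $NT/\delta$, with pointwise variance at most $2N\sum v_i$. By Bernstein's inequality for its derivative, $\|u_\theta\|_\infty$ is at most twice the maximum of $|u_\theta|$ over $O(NT/\delta)$ equidistant points. The Gaussian maximal inequality and the choice of $N$ give $\mathbb E\|u_\theta\|_\infty\to0$.

Choose $\chi(\theta)=\chi_1(\|u_\theta\|_\infty)\chi_2(|\theta|_*)$ with fixed Lipschitz functions $\chi_1,\chi_2$ taking values in $[0,1]$. We require that $\chi=0$ outside (A.4), and that $\chi=1$ when $\|u_\theta\|_\infty\le\eta/2$ and $|\theta|_*^2\le(1-2\eta)\rho^2$. Then $\int\chi^2\Pi_0\to1$ and, uniformly in $j$,
$$\sigma_j|\partial_j\chi|\le C\sigma_j\{1+(a_{i(j)}/L)^{1/2}\}\to0.$$
The prior $\Pi\propto\chi^2\Pi_0$ is therefore supported on (A.4) and has $\mathcal J_j\le(1+o(1))\sigma_j^{-2}$.

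On (A.4) we have $f\star f_\theta\ge(1-\eta)f\star g$. Since $C_H/L\le\delta$ eventually, Lemma A.1 permits the choice $\mathcal I_j=(1+o(1))b_{i(j)}^2/(1-\eta)$.

*The loss.* Put $c_j(F)=L\int Fge_j$. The inequality dual to (A.3), applied to the part of $F$ with spectrum in $\pm J_i$ and summed over $i$, yields
$$\|F\|_s^2\ge L^{-1}\sum_jw_{i(j)}c_j(F)^2.$$
Moreover, $\partial_jc_j(f_\theta)=L\int g^2e_j^2=\|G\|^2$, because the spectrum of $g^2$ lies in $[-2H/L,2H/L]$. Take $F=\widehat g-f_\theta$ and apply (A.2) to each $c_j$. This gives
$$R_n(f)\ge(1-o(1))(1-3\eta)\|G\|^4\,\frac{2N}L\sum_i\frac{w_iv_i}{1+nb_i^2v_i}.$$
Here $2N/L=\delta/\pi$. Let $\eta\to0$ and $H\to\infty$. □

**PROOF OF THEOREM 3.1.** The upper bound follows from $(1-h_\mu)^2k\le\mu^2$ and $\mathbb E|\widehat\varphi_Y-\varphi_Y|^2\le1/n$.

For the lower bound write $b=|\varphi_f|$, $P=P_n(b)$ and $v=(nb^2)^{-1}(\sqrt k/\mu_n-1)_+$. By (2.3),
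$$\int\frac vk\,d\nu=\rho^2,\qquad\int\frac v{1+nb^2v}\,d\nu=P.$$
Fix a small $\eta>0$ and set
$$\widetilde v=\{v\wedge(\eta nb^2)^{-1}\}\,\mathbb 1\{|t|\ge t_0+1,\ k\ge\eta P\}.$$
The truncation reduces $v/(1+nb^2v)$ by at most the factor $1+\eta$. The region $|t|<t_0+1$ contributes $O(1/n)=o(P)$. Also $\int_{k<\eta P}v\,d\nu\le\eta\rho^2P$. Thus
$$\int\frac{\widetilde v\,d\nu}{1+nb^2\widetilde v}\ge\frac{1-\eta\rho^2-o(1)}{1+\eta}P,\qquad\int\widetilde v\,d\nu\le(1+\eta^{-1})P.\tag{A.5}$$

Take $\delta=P^{1-\alpha/2}$ and $v_i=(1-\eta)\delta^{-1}\int_{J_i}\widetilde v\,dt$, and retain the intervals with $v_i>0$. Each of them contains a point where $k\ge\eta P$.

By (R), the function $k^{1-\alpha}$ is Lipschitz on $[t_0,\infty)$. Since $\delta=o(P^{1-\alpha})$, it follows that $k$ varies on $J_i$ by a factor $1+o(1)$, uniformly in $i$. Then (R) gives $\delta|\varphi_f'/\varphi_f|=O(P^{\alpha/2})$ on $J_i$. Consequently $a_i\sim w/k$, $w_i\sim w$ and $b_i\sim b$ uniformly on the retained intervals. In particular, $(\delta/\pi)\sum a_iv_i\le\rho^2$ for large $n$.

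By (A.5), $\sum v_i=O(P/\delta)=O(P^{\alpha/2})$. By (R), we may take $T=O(P^{-1/\alpha})$. So Lemma A.2 applies. Jensen's inequality for the concave map $x\mapsto x/(1+nb_i^2x)$ now gives
$$R_n(f)\ge(1-\eta-o(1))\int\frac{\widetilde v\,d\nu}{1+nb^2\widetilde v}.$$
Use (A.5) and let $\eta\to0$. □

**PROOF OF COROLLARY 3.2.** Condition (R) holds in each case. Write $\mu^2=k(T)$, and let $V(T)$ be the second term in (2.2). We use
$$\min_{y>0}(\rho^2y^{-\beta}+Ay)=(1+\beta)\rho^{2/(1+\beta)}(A/\beta)^{\beta/(1+\beta)}.\tag{A.6}$$

In case (i),
$$V(T)\sim\frac{T^D}{\pi\lambda n}\int_0^1x^{D-1}(1-x^q)^2dx=\frac{2q^2T^D}{\pi\lambda nD(D+q)(D+2q)}.$$
Apply (A.6) with $y=T^D$ and $\beta=2q/D$.

In case (ii), put $V_0(T)=T^{1-a}e^{\lambda T^a}/(\pi a\lambda n)$ and substitute $x=\lambda(T^a-t^a)$ in the integral. If $r=a$, then
$$\frac{V(T)}{V_0(T)}\to\int_0^\infty e^{-x}(1-e^{-\beta x/2})^2dx=\frac{\beta^2}{(1+\beta)(2+\beta)}.$$
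The minimizer satisfies $T\sim T_n$, and (A.6) applies with $y=e^{\lambda T^a}$.

If $r>a$, then $V\sim V_0$. If $r<a$, then $V\asymp T^{2(r-a)}V_0$. In both cases let $T_\pm$ solve $\lambda(T^a+\beta T^r)=\log n\pm(\log\log n)^2$. Then $V(T_-)=o(k(T_-))$ and $k(T_+)=o(V(T_+))$. Moreover, $V(T_\pm)\sim V_0(T_n)$ if $r>a$, and $k(T_\pm)\sim k(T_n)$ if $r<a$. Since $V$ increases and $k$ decreases, both formulas follow. □

**PROOF OF COROLLARY 3.3.** The set $\mathcal S$ is convex and contains two distinct densities, for example $K_h$ for two small values of $h$. Their mixtures with weights $1/2\pm n^{-1/2}$ give densities $f_Y$ with $\chi^2$-divergence $O(1/n)$ and squared $L^2$ distance of order $1/n$. The two-point bound gives $\mathcal E_n\ge c/n$, so $\omega(\mathcal E_n)\ge cn^{-\beta/(1+\beta)}$. On the other hand, $R_n(f)\asymp(n\sqrt{\log n})^{-\beta/(1+\beta)}$ by Corollary 3.2. □

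The next lemma is a version of a lemma in [20].

**LEMMA A.3.** *If $|\varphi_\epsilon|\ge b$, then pointwise, with universal constants,*
$$(\mathbb E|\varphi_\epsilon\widehat Q-1|^4)^{1/2}\le C\Delta_m,\qquad\mathbb E|\widehat Q|^2\le(1+C\Delta_m^{1/2})b^{-2},\qquad\mathbb E|\widehat Q|^4\le Cb^{-4}.$$

PROOF. Put $z=\sqrt m\varphi_\epsilon$ and $\xi_m=\sqrt m(\widehat\varphi_\epsilon-\varphi_\epsilon)$. By Hoeffding's inequality, each moment of $\xi_m$ is universally bounded. If $|z|\le2$, then $|\varphi_\epsilon\widehat Q-1|\le3$. Otherwise, treating $|\xi_m|\le|z|/2$ and its complement separately, we get
$$|\varphi_\epsilon\widehat Q-1|\le(2|\xi_m|+8|\xi_m|^2)/|z|.$$
This proves the first bound. The other two follow by Minkowski's inequality. □

**PROOF OF THEOREM 4.1.** Write $P=P_n$ and $M=M_m$. Condition on the error sample and use Lemma A.3. The risk is at most
$$\mathbb E\int|h_\mu\varphi_\epsilon\widehat Q-1|^2|\varphi_X|^2d\nu+\frac1n\int h_\mu^2\,\mathbb E|\widehat Q|^2d\nu\le(\rho\mu+C\sqrt M)^2+\frac1n\int h_\mu^2(1+C\Delta_m^{1/2})b^{-2}d\nu.$$
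Where $h_\mu>0$ we have $k>\mu^2$, so $\Delta_m\le M/(\rho^2\mu^2)\le(M/P)^{2/3}$. Also $h_\mu\le h_{\mu_n}$ and $\rho\mu\sqrt M\le2(P^{2/3}M^{1/3}+M)$. The result follows from (2.2). □

**PROOF OF THEOREM 4.2.** The upper bounds are in Theorem 4.1.

*The term $P_n$.* The density $f_*=\sqrt\gamma f+(1-\sqrt\gamma)f\star K$ lies in $\mathcal D_f^\gamma$, and $\varphi_{f_*}=\sqrt\gamma\varphi_f$ outside $[-1,1]$. Hence it satisfies (R), and $P_n(|\varphi_{f_*}|)=P_n(b)+O(1/n)$. By Theorem 3.1,
$$R_{n,m}\ge R_n(f_*)\sim P_n(b)$$
for every $m$. Since $R_n(f_*)$ is nonincreasing in $n$, we also get $R_{n,m}\ge cP_n$ for all $n$.

*The term $M_m$.* Let $c_1$ be small, $T_0$ large, and $T\ge T_0$. Take $H=1$ and $L=w(T)/(c_1k(T))$ in (A.1). As in the proof of Theorem 3.1, condition (R) implies that $k$, $w$ and $|\varphi_f|$ vary by bounded factors on $[T-1/L,T+1/L]$, and that $|\varphi_f'|/L\le C|\varphi_f(T)|$ there. Put
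$$g_T(x)=g(x)\cos Tx,\qquad\tau=\frac{1-\sqrt\gamma}2,\qquad\vartheta^2=\frac14\Big\{1\wedge\frac1{m|\varphi_f(T)|^2}\Big\}.$$
With $\delta_0$ the unit mass at zero, define probability measures and densities by
$$Z_\pm=(1-\tau)\delta_0+\tau(g\pm\vartheta g_T)\,dx,\qquad f_\epsilon^\pm=f\star Z_\pm,\qquad f_X^\pm=(g+g_T)\star Z_\mp.$$
Both pairs produce the same $f_Y$.

Since $\sqrt\gamma\le|\varphi_{Z_\pm}|\le1$, we have $f_\epsilon^\pm\in\mathcal D_f^\gamma$. The integral in (2.1) for $f_X^\pm$ is at most $C\{1+w(T)/k(T)\}/L\le C'c_1$, so $f_X^\pm\in\mathcal S$. Furthermore,
$$\|f_X^+-f_X^-\|_s^2=4\tau^2\vartheta^2\int|\varphi_{g_T}|^4d\nu\ge c\vartheta^2k(T).$$

As $f_\epsilon^-\ge(\tau/2)f\star g$, Lemma A.1 gives $\chi^2(f_\epsilon^+,f_\epsilon^-)\le C\vartheta^2|\varphi_f(T)|^2\le C/m$. The two laws of the full data thus have bounded $\chi^2$-divergence. The two-point bound yields $R_{n,m}\ge ck(T)\Delta_m(T)$, uniformly in $T\ge T_0$. Finally, $k\Delta_m\le Ck(T_0)\Delta_m(T_0)$ on $[-T_0,T_0]$. Hence $R_{n,m}\ge cM_m$. □

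**PROOF OF COROLLARY 4.3.** In case (i), $M_m\asymp m^{-(1\wedge q/a)}$. In case (ii), $M_m\asymp m^{-(1\wedge\beta)}$ for $r=a$, and $M_m\asymp1/m$ for $r>a$. The stated conditions give $M_m=o(P_n)$. □

For the next lemma we condition on the error sample. We regard $L^2(\nu)$ as a real Hilbert space with norm $|\cdot|_\nu$, and put $\theta=\widehat Q\varphi_Y$. On $\mathcal S$ we have $\|f_Y\|\le\|f_X\|\le\rho\sup\sqrt k=:C_*$.

**LEMMA A.4.** *Let $n\ge2$, $\eta\in(0,1)$ and $c_B\in[0,1]$. Conditionally on the error sample,*
$$\mathbb E|\varphi_{f_X^*}-\theta|_\nu^2\le(1+\eta)\sum_B\Big\{(1-c_B)^2|\theta\mathbb 1_B|_\nu^2+\frac{c_B^2z_B}n\Big\}+\frac Cn\Big\{1+\sum_Bc_B^2r_B^2z_B\Big\},$$
*where $C$ depends only on $\eta$ and $C_*$.*

PROOF. Fix a block and drop its subscript. Put $W_i(t)=\widehat Q(t)e^{itY_i}\mathbb 1_B(t)$, and
$$U=\frac1n\sum_iW_i,\qquad\Xi=|U-\theta\mathbb 1_B|_\nu,\qquad A=|\theta\mathbb 1_B|_\nu^2,\qquad V=\frac zn,\qquad S=|U|_\nu^2\vee\Lambda.$$
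The estimator on $B$ is $\widehat cU$ with $\widehat c=1-\Lambda/S$. Expanding the square gives
$$|\widehat cU-\theta\mathbb 1_B|_\nu^2=(1-\widehat c)A+\widehat c(\Xi^2-\Lambda)\le A\Lambda/S+(\Xi^2-\Lambda)_+.\tag{A.7}$$

We have $|W_i|_\nu^2=z$ and $\mathbb E\Xi^2\le V$. For $|u|_\nu=1$, let $F(y)=\int_B\widehat Q\bar ue^{ity}d\nu(t)$. The Hausdorff–Young and Hölder inequalities give $\|F\|_{L^4}^2\le\zeta$. Hence
$$\mathbb E\langle W_1,u\rangle^2\le z\wedge(C_*\zeta).$$
Suppose first that $x\ge C_*$, so that this bound is at most $dz$.

*The second term of (A.7).* Bousquet's inequality [1] states that a supremum $\Xi$ of centred empirical means, with summands bounded by $\bar M$ and variances at most $\sigma^2$, satisfies
$$\mathbb P\Big(\Xi>\mathbb E\Xi+\sqrt{2y(\sigma^2+2\bar M\,\mathbb E\Xi)/n}+\bar My/(3n)\Big)\le e^{-y}.$$
With $\bar M=2\sqrt z$ and $\sigma^2=dz$, it gives $\mathbb P(\Xi>y\sqrt\Lambda)\le e^{-yx}$ for $y\ge1$. Therefore
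$$\mathbb E(\Xi^2-\Lambda)_+\le2\Lambda e^{-x}\le Cx^2e^{-\sqrt j-l}/n.$$
These bounds sum to at most $C/n$.

*The first term of (A.7).* We have $|U|_\nu^2=V+n^{-2}\sum_{i\ne i'}\langle W_i,W_{i'}\rangle$. Its mean is $S_0=V+(1-1/n)A$. By the variance formula for U-statistics, its variance is at most $4dVA+2dV^2\le8dVS_0$. With $E=\big||U|_\nu^2-S_0\big|$,
$$\frac1S\le\frac1{S_0}+\frac E{S_0^2}+\frac{E^2}{S_0^2\Lambda},\qquad\text{so}\qquad\mathbb E\frac1S\le\frac{1+\sqrt{8d}+8d}{S_0}.$$
Both $\sqrt d$ and $1/n$ are at most $1\wedge r$. Hence
$$\mathbb E\frac{A\Lambda}S\le A\wedge\Big(\Gamma\frac{AV}{A+V}\Big),\qquad\Gamma=1+C(r+r^2).$$
If $\Gamma\le1+\eta$, use $AV/(A+V)\le(1-c)^2A+c^2V$. Otherwise $\Gamma\le C_\eta r^2$, and we use
$$A\wedge(\Gamma V)\le(1+\eta)(1-c)^2A+(1+\eta^{-1})c^2\Gamma V.$$

The number of blocks with $x<C_*$ is bounded in terms of $C_*$. For these blocks the variance bound holds with $1$ in place of $d$, so (A.7) has expectation at most $C\Lambda+V\le C/n$. Summing over all blocks proves the lemma. □

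**PROOF OF THEOREM 4.4.** Let $N=n/\log n$ in case (i) and $N=n$ in case (ii). Fix $\eta\in(0,1)$, and put $h=h_\mu$ with
$$\rho^2\mu^2=\rho^2\mu_N^2+\eta P_N+\eta^{-2}M_m.$$
Where $h>0$, we have $\Delta_m\le\eta^2$ and $h_{\mu_N}\ge1-(1+\eta)^{-1/2}\ge\eta/4$. Let $T\ge1$ be minimal such that $h$ vanishes outside $[-T,T]$. By (2.3), for large $n$,
$$Z:=\int_{-T}^Tb^{-2}d\nu\le C_\eta NP_N\le n.\tag{A.8}$$

Apply Lemma A.4 with $c_B=\sup_Bh$. Then $1-c_B\le1-h$ on $B$. If $B\subset I_j$ and $j\ge2$, then also $c_B\le\inf_{I_{j-1}}h$. Since $e^{\sqrt j-\sqrt{j-1}}\to1$,
$$\sum_Bc_B^2z_B\le C_\eta+(1+\eta)\int h^2|\widehat Q|^2d\nu.\tag{A.9}$$
By Lemma A.3, $\mathbb E|\theta-\varphi_X|_\nu^2\le CM_m$, and $\mathbb E|\widehat Q|^2\le(1+C\eta)b^{-2}$ where $h>0$. Moreover, $|(1-h)\varphi_X|_\nu\le\rho\mu$. Using $(x+y)^2\le(1+\eta)x^2+(1+\eta^{-1})y^2$ twice, we obtain
$$\mathbb E\|f_X^*-f_X\|_s^2\le(1+C\eta)P_N+C_\eta\Big\{M_m+\frac{1+\mathbb E\mathcal R}n\Big\},\qquad\mathcal R=\sum_Bc_B^2r_B^2z_B,\tag{A.10}$$
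with $C$ independent of $\eta$.

Put $\widehat Z=\int_{-T}^T|\widehat Q|^2d\nu\ge T/\pi$ and $\ell=\log(3+\widehat Z)$. A block with $c_B>0$ lies in $[-3T,3T]$. It has $2^l\le T+1$, and either $j=1$ or $e^{\sqrt{j-1}}\le\widehat Z$. So $x_B\le C\ell$, and there are at most $C\ell^3$ such blocks. Since $\mathbb E\widehat Z\le CZ$, Markov's inequality gives $\mathbb E\ell^p\le C_p\log^p(3+Z)$ for every $p\ge1$.

For (i), use $r_B^2\le C(\ell+\ell^2/n)$. The Cauchy–Schwarz inequality, (A.8), (A.9) and $\mathbb E|\widehat Q|^4\le Cb^{-4}$ give
$$\mathbb E\mathcal R\le C\log n\,\Big(1+\int h^2b^{-2}d\nu\Big)\le CnP_N.$$

For (ii), use $r_B^2z_B\le C\ell^2(\zeta_B+z_B/\sqrt n)$. The same inequalities give
$$\mathbb E\mathcal R\le C_\eta\log^5(3+Z)\Big\{\Big(\int_{-3T}^{3T}wb^{-4}d\nu\Big)^{1/2}+\frac{1+Z}{\sqrt n}\Big\}.$$
With $D=2(a+s)+1$ we have $Z\asymp T^D$, and the square root is of order $T^{D-1/2}\asymp Z^{1-1/(2D)}$. By (A.8) and $nP_n\to\infty$, it follows that $\mathbb E\mathcal R=o(nP_n)$, uniformly in $m$.

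Insert these bounds in (A.10) and rescale $\eta$. □

Let $\Psi$ be the convex set of continuous functions $\psi:\mathbb C\to\mathbb C$ that equal $1/x$ for all large $|x|$. Write
$$\mathcal L_\psi(z)=|z|^{2\beta}\,\mathbb E|z\psi(z+\xi)-1|^2.$$

**LEMMA A.5.** *For $0<\beta<1$ we have $c_\beta=\inf_{\psi\in\Psi}\sup_z\mathcal L_\psi(z)\in(0,\infty)$. For each $\tau>0$ there is a subprobability measure $\Pi$ with finite support in $\mathbb C\setminus\{0\}$ such that $\int\mathcal L_\psi\,d\Pi\ge c_\beta-\tau$ for every measurable $\psi$.*

PROOF. For $\psi\in\Psi$, the argument of Lemma A.3 gives $\mathcal L_\psi(z)=O(|z|^{2\beta-2})$ as $|z|\to\infty$. Thus $\mathcal L_\psi$ is continuous and vanishes at infinity.

The subprobability measures form a vaguely compact convex set. The integral $\int\mathcal L_\psi\,d\Pi$ is continuous and affine in $\Pi$, and convex in $\psi$. Under these conditions the minimax theorem [12] gives
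$$\inf_{\psi\in\Psi}\sup_z\mathcal L_\psi(z)=\max_\Pi\inf_{\psi\in\Psi}\int\mathcal L_\psi\,d\Pi.$$

Let $p$ be the density of $\xi$. Let $a_0(x),a_1(x),a_2(x)$ be the integrals of $1$, $z$ and $|z|^2$, respectively, against $|z|^{2\beta}p(x-z)\Pi(dz)$. Then
$$\int\mathcal L_\psi\,d\Pi=\mathcal B(\Pi)+\int a_2\Big|\psi-\frac{\bar a_1}{a_2}\Big|^2dx,\qquad\mathcal B(\Pi)=\int\Big(a_0-\frac{|a_1|^2}{a_2}\Big)dx.$$
The set $\Psi$ is stable under adding continuous functions of compact support, and these are dense in $L^2(a_2\,dx)$. Hence the infimum over $\Psi$ is $\mathcal B(\Pi)$, as is the infimum over all $\psi$. It follows that
$$c_\beta\le\inf_{\psi\in\Psi}\sup_z\mathcal L_\psi(z)=\max_\Pi\mathcal B(\Pi)\le c_\beta.$$

A prior on two distinct nonzero points has $\mathcal B>0$. Finally, approximate a maximizer vaguely by measures with finite support in $\mathbb C\setminus\{0\}$. The functions $a_0,a_1,a_2$ converge pointwise, and Fatou's lemma gives the last assertion. □

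**PROOF OF THEOREM 4.5.** *Upper bound.* Fix $\psi\in\Psi$ and a pilot $\widehat f_Y$ with maximal MISE at most $2\mathcal E_n^*$. Estimate $\varphi_X$ by $\sqrt m\,\psi(\sqrt m\widehat\varphi_\epsilon)\varphi_{\widehat f_Y}$, and take the real part of the inverse transform. With $z$ and $\xi_m$ as in Lemma A.3, the root of the risk is at most
$$\|\psi\|_\infty(2m\mathcal E_n^*)^{1/2}+\rho\,\kappa(1/m)^{1/2}\sup_t\Big\{\frac{\kappa(|z|^2/m)}{\kappa(1/m)}\,\mathbb E|z\psi(z+\xi_m)-1|^2\Big\}^{1/2}.$$
The first term is negligible. Consider the expression in braces along any sequence of frequencies and admissible error densities with $m\to\infty$ and $\eta\to0$. After passing to a subsequence, one of two cases occurs.

If $|z|\to\infty$, the expectation is $O(|z|^{-2})$, as in Lemma A.3. Potter's bound for regularly varying functions shows that the ratio is $O(|z|^{1+\beta})$. The product tends to zero.

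If $z\to z_0$, then $\varphi_\epsilon(t)\to0$. Since $|\varphi_\epsilon-\varphi_f|\le\eta$ and $\varphi_f$ has no zeros, we get $|t|\to\infty$, and so $\varphi_\epsilon(2t)\to0$. Thus $\mathbb E|\xi_m|^2\to1$ and $\mathbb E\xi_m^2\to0$. By the central limit theorem, $\xi_m$ converges in law to $\xi$, and the expression tends to $\mathcal L_\psi(z_0)$.

The upper bound now follows from Lemma A.5.

*Lower bound.* Fix $\eta>0$, a small $\tau>0$, and $\Pi$ from Lemma A.5. Put $A=\int|z|^{2+2\beta}d\Pi$. Let $z_1,\dots,z_N$ be i.i.d. with law $A^{-1}|z|^{2+2\beta}\Pi(dz)$. Under this law, the quadratic Bayes risk for estimating $1/z$ from $z+\xi$ is at least $(c_\beta-\tau)/A$. The event
$$\Omega_N=\Big\{\frac AN\sum_j|z_j|^{-2-2\beta}\le1+\tau\Big\}$$
has probability tending to one as $N\to\infty$. For now we keep $N$ fixed.

Choose $H$ such that $f_1=f\star K_H$ satisfies $\int|f_1-f|\le\eta/2$. Then choose $g=K_h$ with $h\le H$ so small that $|\varphi_{f_1}|^2\ge1-\tau$ on $[-h,h]$ and $\|g\|^2\le\tau\rho^2\kappa(1-\tau)$. Put $t_j=3Hj$ and
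$$y^2=\frac{(1-3\tau)\rho^2A\,\kappa(1/m)}{2N\|g\|^2}.$$
Define
$$f_\epsilon(x)=f_1(x)\Big\{1+\frac2{\sqrt m}\operatorname{Re}\sum_jz_je^{-it_jx}\Big\},\qquad f_X(x)=g(x)\Big\{1+2y\operatorname{Re}\sum_jz_j^{-1}e^{-it_jx}\Big\}.$$
For large $m$ these are densities, and $f_\epsilon$ meets the first two conditions of $\Theta_\eta$. The bands around $0$ and $\pm t_j$ are disjoint, and $z_j$ cancels in $\varphi_X\varphi_\epsilon$ on its bands. Hence $f_Y$ does not depend on $(z_j)$.

The source integral is at most
$$\tau\rho^2+2y^2\|g\|^2\sum_j\frac{|z_j|^{-2}}{\kappa((1-\tau)|z_j|^2/m)}.$$
On $\Omega_N$, its limit as $m\to\infty$ is at most $\rho^2\{\tau+(1-2\tau)(1+\tau)\}<\rho^2$. So the pair belongs to $\Theta_\eta$ on $\Omega_N$ for large $m$.

Project an arbitrary estimator $\widehat g$ on the orthogonal functions $g\cos t_jx$ and $g\sin t_jx$. This yields statistics $\psi_j$ with
$$\|\widehat g-f_X\|^2\ge2y^2\|g\|^2\sum_j|\psi_j-1/z_j|^2.$$
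We may confine the $\psi_j$ to a fixed disc containing all possible values of $1/z_j$.

Under $f_1^{\otimes m}$, the log-likelihood ratio of the error sample is
$$\sum_j\{2\operatorname{Re}(z_j\bar S_j)-|z_j|^2\}+o_P(1),\qquad S_j=m^{-1/2}\sum_le^{it_j\epsilon_l}.$$
The $S_j$ converge jointly to independent copies of $\xi$, because $\varphi_{f_1}$ vanishes at all nonzero multiples of $3H$. The likelihood ratios therefore converge to those of the experiment $(z_j+\xi_j)_{j\le N}$.

The $Y$-sample carries no information about $(z_j)$. So the Bayes risk is the expectation of a nonnegative continuous function of these finitely many likelihood ratios. By Fatou's lemma,
$$\liminf_m\sum_j\mathbb E|\psi_j-1/z_j|^2\ge N(c_\beta-\tau)/A.$$
Removing the contribution of $\Omega_N^c$, we conclude that
$$\liminf_m\frac{R_{n,m}(\Theta_\eta)}{\rho^2\kappa(1/m)}\ge(1-3\tau)\{c_\beta-\tau-C_\Pi\,\mathbb P(\Omega_N^c)\}.$$
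Let $N\to\infty$ and then $\tau\to0$. □
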